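\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\chr}{char}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
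\newcommand{\cK}{\mathscr{K}}
\newcommand{\bA}{\bar{\mathscr{A}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\mmod}{\mathrm{mod}\text{-}}
\newcommand{\MMod}{\mathrm{Mod}\text{-}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Homological residue fields: Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balmer, Krause and Stevenson proved that the endomorphism ring of the unit in a homological residue field is local with nil maximal ideal. We show that this ring is a field, unless its residue field~$k$ has characteristic two. In that case it is a trivial square-zero extension~$k\ltimes V$, and every such ring with $V$ of finite or countable dimension occurs. No model and no finiteness hypothesis are assumed.
\end{abstract}

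\maketitle
\tableofcontents

\section*{Foreword}

Homological residue fields are the abelian substitutes for residue fields in tensor-triangular geometry. This article measures how far their rings of scalars can be from honest fields. We work in the full generality of~\cite{BKS}, where these categories were introduced.

\begin{Hyp}
\label{hyp:big}
Throughout, $\cT$ is a \emph{big tt-category}, that is, a rigidly-compactly generated tensor-triangulated category, and $\cT^c$ is its subcategory of compact objects. Tensor and triangulation are compatible in the usual sense of~\cite[App.\,A.2]{HPS}. In particular, the symmetry of $\Sigma\unit\otimes\Sigma\unit$ is~$-1$ and the dual of an exact triangle is exact up to sign.
\end{Hyp}

The results are stated in Section~\ref{se:intro}, and Section~\ref{se:ideals} collects the tools. Section~\ref{se:inv} contains the main argument, on morphisms between invertible objects. In Section~\ref{se:two} we show that the scalars always contain a field. Section~\ref{se:examples} provides the examples.

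\section{Introduction to scalars and statement of results}
\label{se:intro}

Let $\MMod\cT^c$ be the category of $\cT^c$-modules and $\mmod\cT^c$ its finitely presented part. A \emph{homological prime} is a maximal proper Serre $\otimes$-ideal $\cB\subset\mmod\cT^c$. The associated \emph{homological residue field} $\bA$ is the quotient of $\MMod\cT^c$ by the localizing subcategory generated by~$\cB$. These are exactly the categories constructed in the main theorem of Balmer, Krause and Stevenson~\cite[Thm.\,1.6]{BKS}, applied to the local categories of~$\cT$; see~\cite[Prop.\,2.9 and Cor.\,3.6]{Bal}. That theorem says of the ring of \emph{scalars}
\[
R=\End_{\bA}(\unit)
\]
that it is commutative and local, and that every element of its maximal ideal~$\gm$ is nilpotent. We write $k=R/\gm$.

Homological residue fields have since been described in examples~\cite{BC,CS} and shown to be invariant under completion~\cite{BKV}. For rational categories with a model, residue functors to graded vector spaces have been constructed under further hypotheses by Mathew~\cite{Mat}, by Barthel, Hyslop and Ramzi~\cite{BHR} and by Hyslop~\cite{Hys}. Such a functor forces $R$ to be a field. In general, however, there is no residue functor to a tt-field in the sense of~\cite{BKS}, as is also shown in~\cite{BHR}. We are not aware of any general restriction on~$R$ beyond the original one.

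\begin{Thm}
\label{thm:main}
Let $(R,\gm,k)$ be the ring of scalars of a homological residue field of a big tt-category.
\begin{enumerate}[\rm(a)]
\item If $\chr k\neq2$, then $R$ is a field.
\item If $\chr k=2$, then $2=0$ in~$R$ and $\gm^2=0$. Hence $R$ is isomorphic to the trivial square-zero extension $k\ltimes\gm$.
\item Conversely, let $k$ be any field of characteristic~$2$ and $V$ a $k$-vector space of finite or countable dimension. Then $k\ltimes V$ is the ring of scalars of some homological residue field.
\end{enumerate}
\end{Thm}

\begin{proof}
Part~(a) is Proposition~\ref{prop:odd} for $L=\unit$. Part~(b) combines Proposition~\ref{prop:product} and Theorem~\ref{thm:two} with Cohen's theorem that a complete local ring containing a field has a coefficient field. Part~(c) is Theorem~\ref{thm:example} and Corollary~\ref{cor:countable}.
\end{proof}

Every field occurs as well, by way of its derived category. So we obtain a classification which covers, in particular, all noetherian rings.

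\begin{Cor}
A commutative ring with countably generated nilradical is the ring of scalars of a homological residue field if and only if it is a field, or a trivial square-zero extension of a field of characteristic~$2$.\qed
\end{Cor}

We do not determine which uncountable dimensions can occur in Theorem~\ref{thm:main}\,(c).

\begin{center}
*\ *\ *
\end{center}

The method applies to all morphisms between invertible objects. For an invertible object~$L$, the symmetry of $L\otimes L$ is multiplication by a scalar~$\tau_L$ with $\tau_L^2=1$. For a rigid object, $\dim$ denotes the trace of the identity.

\begin{Thm}
\label{thm:graded}
Let $L$ and $L'$ be invertible objects in a homological residue field of~$\cT$. Let $f\colon L\to\unit$ and $g\colon L'\to\unit$ be non-invertible morphisms.
\begin{enumerate}[\rm(a)]
\item We have $f\otimes g=0$.
\item If $\chr k\ne2$ and $f\neq0$, then $\tau_L=-1$.
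\item If $\chr k=0$ and $\dim$ is additive on the exact triangles of~$\cT^c$, then $f=0$.
\end{enumerate}
\end{Thm}

\begin{proof}
See Propositions~\ref{prop:product}, \ref{prop:odd} and~\ref{prop:rational}, respectively.
\end{proof}

The additivity in~(c) holds when $\cT$ has a monoidal model~\cite{May}. Thus the graded endomorphism ring of the unit is a square-zero extension of a graded field. Away from characteristic~$2$ its radical lies in odd degrees, and in characteristic zero, with a model, the radical vanishes. For $p$ odd, the tt-field $\Stab(kC_p)$ has graded scalars $k[t^{\pm1},s]/s^2$ with $s$ in degree one~\cite[\S\,1]{BKS}, so the odd radical does occur.

\begin{Rem}
The closest antecedents concern endomorphisms which come from~$\cT$. If such a morphism annihilates its own cone, then it becomes zero or invertible in~$\bA$. In group cohomology these are Carlson's \emph{productive} classes. For odd~$p$ all classes of even degree are productive, and for $p=2$ the obstruction is a Steenrod operation, by Langer~\cite{Lan} and Yal\c{c}{\i}n~\cite{Yal}. That obstruction is the source of our examples.

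A general scalar, on the other hand, is a fraction in a Gabriel quotient and has no cone in~$\cT^c$. We replace the cone by the conormal module $J/J^2$ of its annihilator~$J$, and we use the $3$-periodicity of resolutions in $\mmod\cT^c$, which goes back to Freyd and Heller.
\end{Rem}

\section{Ideals, flat objects and periodicity}
\label{se:ideals}

Fix a homological prime~$\cB$ with residue field~$\bA$. Let $\cC=(\mmod\cT^c)/\cB$ be the category of finitely presented objects of~$\bA$. It is abelian, its tensor is right exact, and its only Serre $\otimes$-ideals are $0$ and~$\cC$. We write $\hat X$ and~$\bar X$ for the images of $X\in\cT$ in $\MMod\cT^c$ and in~$\bA$.

\begin{Rem}
\label{rem:recall}
We use the following facts from~\cite[Cor.\,2.18 and Thm.\,3.5]{BKS}. The functor $X\mapsto\bar X$ is homological and symmetric monoidal, and every $\hat X$ and every $\bar X$ is flat. Every injective of~$\bA$ is of the form~$\bar X$. The injective envelope of the unit is the image of a morphism $\eta\colon\unit\to E$ of~$\cT$ such that
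\[
\Hom_{\cT}(X,E)\overset{\sim}{\longrightarrow}\Hom_{\bA}(\bar X,\bar E)\qquad\text{for all }X\in\cT.
\]
Finally, $\hat E\otimes M=0$ for every $M\in\cB$.
\end{Rem}

\begin{Not}
An \emph{ideal} is a subobject $J\subseteq\unit$ in~$\cC$. We write $JM$ for the image of $J\otimes M\to M$. For $S=\unit/J$, an \emph{$S$-module} is an object $M\in\cC$ with $JM=0$. The $S$-modules are closed under subquotients, and they form an abelian tensor category with the same tensor product and with unit~$S$. The words \emph{flat}, \emph{rigid} and \emph{invertible $S$-module} refer to that category. The symmetry of a tensor square is denoted by~$\tau$.
\end{Not}

The next lemma is a variation on the arguments of~\cite[\S\,4]{BKS}.

\begin{Lem}
\label{lem:basic}
Let $J$ be a proper ideal and $S=\unit/J$.
\begin{enumerate}[\rm(a)]
\item If $F\in\bA$ is flat and non-zero, then $F\otimes-$ is faithful on~$\cC$. In particular, the coevaluation of a non-zero rigid object is a monomorphism.
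\item The ideal $J$ is nilpotent.
\item A morphism between invertible $S$-modules is either an isomorphism or $\otimes$-nilpotent. If it is a monomorphism, it is an isomorphism.
\item Every flat $S$-module is a rigid $S$-module.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The kernel of the exact functor $F\otimes-$ is a proper Serre $\otimes$-ideal of~$\cC$. For $F$ rigid, $F\otimes\coev$ is a split monomorphism.

(b) The objects killed by a power of~$J$ form a Serre $\otimes$-ideal. It contains $S\ne0$, hence it contains~$\unit$.

(c) We may assume that the morphism is $u\colon P\to S$. If $u$ is not onto, it is $\otimes$-nilpotent by~(b). If it is onto, write $\Ker(u)=P\otimes K$ with $K\subseteq S$. Then $u\otimes K\colon P\otimes K\to K$ is both zero and onto, so $K=0$. Finally, tensor powers of a monomorphism between flat $S$-modules are monomorphisms.

(d) An $S$-module~$M$ has a presentation $P_1\to P_0\onto M$ by rigid $S$-modules of the form $\bar x\otimes S$ with $x\in\cT^c$. Hence the internal hom $[M,N]$ is the kernel of $P_0^\vee\otimes N\to P_1^\vee\otimes N$. If $M$ is flat, then $[M,S]\otimes M\to[M,M]$ is an isomorphism, so $M$ is rigid.
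\end{proof}

Every object of~$\cC$ is the cokernel~$Q$ of some $\bar x\to\bar y$ coming from an exact triangle $x\to y\to z\to\Sigma x$ in~$\cT^c$. So $Q$ embeds in the rigid object~$\bar z$, and there is an exact sequence
\begin{equation}
\label{eq:periodic}
0\to\Sigma\inv Q\to\Sigma\inv\bar z\to\bar x\to\bar y\to Q\to0.
\end{equation}
In particular $\cC$ has enough flat objects, and we have the usual symmetric bifunctors $\Tor_i\colon\cC\times\cC\to\cC$. Given two short exact sequences $U_j\into P_j\onto M_j$ with $P_j$ flat, dimension shifting gives an isomorphism, natural in both sequences,
\begin{equation}
\label{eq:tor2}
\Tor_2(M_1,M_2)\cong\Ker(U_1\otimes U_2\to P_1\otimes P_2).
\end{equation}

\begin{Lem}
\label{lem:tor3}
Let $j\colon M\into P$ be a monomorphism in~$\cC$ with $P$ rigid. Then $\Tor_3(M,N)\cong\Sigma\inv\Ker(j\otimes N)$, naturally in $N\in\cC$.
\end{Lem}

\begin{proof}
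Let $Q=P/M$. By~\eqref{eq:periodic} we have $\Tor_3(M,N)\cong\Tor_4(Q,N)\cong\Sigma\inv\Tor_1(Q,N)$, and $\Tor_1(Q,N)=\Ker(j\otimes N)$.
\end{proof}

\section{Morphisms between invertible objects}
\label{se:inv}

\begin{Not}
\label{not:f}
In this section $L\in\cC$ is invertible and $f\colon L\to\unit$ is neither zero nor an isomorphism. Let $I=\im(f)$ and let $J=\Ker(L\inv\otimes f\colon\unit\to L\inv)$. Then $J$ is the largest ideal with $IJ=0$. Both ideals are proper and non-zero by Lemma~\ref{lem:basic}\,(c). We set
\[
S=\unit/J,\qquad W=J/J^2,\qquad\Delta=\Ker(J\otimes J\to\unit)\cong\Tor_2(S,S).
\]
Note that $I\cong L\otimes S$. For another such morphism~$h$ we write $I_h$, $J_h$, and so on. We abbreviate $f\otimes g$ to~$fg$.
\end{Not}

We begin by adapting the familiar fact that $f^2$ kills the cone of~$f$.

\begin{Lem}
\label{lem:square}
We have $f^2=0$, that is, $I\subseteq J$.
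\end{Lem}

\begin{proof}
The object $L\otimes\bar E$ is injective. So by Remark~\ref{rem:recall} the morphism $f\otimes\bar E$ is the image of a morphism of~$\cT$. Its cone~$Z$ gives an exact sequence
\[
0\to(\unit/I)\otimes\bar E\to\bar Z\to\Sigma L\otimes J\otimes\bar E\to0.
\]
The outer terms are killed by~$I$, so $I^2\bar Z=0$. The left term is non-zero by Lemma~\ref{lem:basic}\,(a). The same lemma for the flat object~$\bar Z$ gives $I^2=0$.
\end{proof}

\begin{Lem}
\label{lem:tor}
Every $N\in\cC$ has a largest subobject $N[J]$ killed by~$J$. Moreover:
\begin{enumerate}[\rm(a)]
\item $\Tor_3(S,N)\cong\Sigma\inv S\otimes N$, naturally in those $N$ with $IN=0$.
\item $\Tor_2(S,N)\cong\Sigma\inv L\inv\otimes(N[J]/IN)$, naturally in $N\in\cC$. In particular, $\Tor_2(S,-)$ is exact on $S$-modules.
\item The $S$-module $\Delta\cong\Sigma\inv L\inv\otimes S$ is invertible, and the $S$-module $W$ is rigid and non-zero.
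\end{enumerate}
\end{Lem}

\begin{proof}
Choose morphisms $e_j\colon\unit\to P_j$ to rigid objects such that $\Ker(e_1)=I$ and $\im(e_2^\vee)=J$. Then $\im(e_1^\vee)\subseteq J$ and $I\subseteq\Ker(e_2)$. Hence $e=(e_1,e_2)\colon\unit\to P=P_1\oplus P_2$ satisfies $\Ker(e)=I$ and $\im(e^\vee)=J$. By adjunction, $e\otimes N=0$ if and only if $JN=0$. As $P$ is flat, $N[J]=\Ker(e\otimes N)$ is the required subobject.

Part~(a) is Lemma~\ref{lem:tor3} for $S\into L\inv$. The cokernel of this map is $L\inv\otimes(\unit/I)$, so $\Tor_2(S,N)\cong L\inv\otimes\Tor_3(\unit/I,N)$. Lemma~\ref{lem:tor3} for $\unit/I\into P$ now gives~(b), and with it the formula for~$\Delta$.

On $S$-modules we have $\Tor_1(S,-)=W\otimes-$. This functor is left exact, because $\Tor_2(S,-)$ is right exact on $S$-modules. So $W$ is a flat $S$-module, hence a rigid one. It is non-zero because $J$ is non-zero and nilpotent.
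\end{proof}

\begin{Prop}
\label{prop:cases}
One of the following holds.
\begin{enumerate}[\rm(i)]
\item The $S$-module $W$ is invertible, $J^2=0$, $W\cong L\otimes S$ and $\Delta=W\otimes W$.
\item The $S$-module $W$ is not invertible, and $\Delta$ is the image of $1-\tau$ on $J\otimes J$.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose that $W$ is invertible. Tensoring $\Delta\into J\otimes J\onto J^2$ with~$S$ gives an exact sequence
\[
\Delta\overset{c}{\longrightarrow}W\otimes W\longrightarrow J^2/J^3\longrightarrow0.
\]
By naturality, $c$ is the connecting map $\Tor_2(S,S)\to\Tor_1(S,W)$ of the sequence $W\into\unit/J^2\onto S$. Write $(\unit/J^2)[J]=\ga/J^2$. Then $\ga W=0$, so $\ga\subseteq J$ since $W$ is invertible. By Lemma~\ref{lem:tor}\,(b) the map $\Tor_2(S,\unit/J^2)\to\Tor_2(S,S)$ is therefore zero, and $c$ is a monomorphism. By Lemma~\ref{lem:basic}\,(c) it is an isomorphism. Thus $J^2=J^3$ and so $J^2=0$. The same lemma shows that $I\subseteq J=W$ is an equality. This gives~(i).

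The image of $1-\tau$ always lies in~$\Delta$. Suppose that it is smaller; we must show that $W$ is invertible. The image is $\ga\Delta$ for a proper ideal $\ga\supseteq J$. So $W'=W/\ga W$ is a rigid $(\unit/\ga)$-module with $\tau=1$ on $W'\otimes W'$. It is non-zero as $\ga$ is nilpotent. By adjunction, the equation $\tau=1$ reads $\coev\circ\ev=1$ on $W'\otimes W'^\vee$. Hence the coevaluation of~$W'$ is onto, and $\dim W'=\ev\circ\coev$ is a non-zero idempotent. As $\ga$ is nilpotent, the coevaluation of~$W$ is onto. It is also a monomorphism, since $\dim W$ is not nilpotent and hence invertible. So $W$ is invertible.
\end{proof}

\begin{Prop}
\label{prop:odd}
If $\chr k\neq2$, then $\tau_L=-1$.
\end{Prop}

\begin{proof}
As $R$ is local and $2$ is invertible, $\tau_L=\pm1$. The invertible $S$-module $\Delta$ has symmetry $\epsilon=-\tau_L$, by Lemma~\ref{lem:tor}\,(c) and Hypothesis~\ref{hyp:big}. We must show that $\epsilon=1$. In case~(i) this holds because $\Delta$ is the square of an invertible $S$-module.

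In case~(ii), $\Delta$ is the image of the idempotent $(1-\tau)/2$ on $J\otimes J$. Tensoring with~$S$ gives $\Delta\cong\Lambda^2W$. Let $d=\dim W\in\End(S)$. The dimension of an invertible object equals its symmetry, so
\begin{equation}
\label{eq:dim}
d^2-d=2\epsilon.
\end{equation}
Let permutations act on the tensor powers of~$W$, and put $a=1-(12)$, $a'=1-(34)$ and $\xi=(13)+(23)$. On $W^{\otimes4}$ we have $(13)(24)\,aa'=\epsilon\,aa'$. The partial trace over the last factor deletes the letter~$4$ from a permutation, and multiplies by~$d$ if that letter was fixed. On the left this yields $(13)+(23)-(123)-(132)=\xi a$. Hence
\begin{equation}
\label{eq:xi}
\xi a=\epsilon(d-1)\,a\qquad\text{on }W^{\otimes3}.
\end{equation}
In the group ring we have $\xi^2=2+\xi\cdot(12)$, so $(\xi^2+\xi-2)a=0$.

Suppose that $\epsilon=-1$. Then~\eqref{eq:xi} gives $(d^2-3d)a=0$. The image of~$a$ is $\Delta\otimes W$, so $d^2-3d$ kills~$W$. Comparing with~\eqref{eq:dim}, we see that $2d+2$ kills~$W$. So $d$ acts on~$W$ as~$-1$, and $d^2-3d$ acts as~$4$. This forces $W=0$, a contradiction.
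\end{proof}

\begin{center}
*\ *\ *
\end{center}

We turn to products. By Proposition~\ref{prop:cases}, the symmetry of $J\otimes J$ acts on the subobject~$\Delta$ as a scalar $t\in R$ with $t^2=1$. Namely, we take $t=\tau_L$ in case~(i) and $t=-1$ in case~(ii).

\begin{Lem}
\label{lem:N}
Let $L'$ be invertible and let $g\colon L'\to\unit$ be a non-invertible morphism with $fg\neq0$. Then there is a subobject $N\subseteq\Delta$ which is killed by~$g$ but not by~$1-\tau_{L'}t$.
\end{Lem}

\begin{proof}
Let $h=fg$. By Lemma~\ref{lem:square} both $I$ and $I_g$ lie in~$J_h$, so $J_h^2\supseteq I_h\neq0$. Thus $h$ is in case~(ii) of Proposition~\ref{prop:cases}.

Put $U=L'\otimes J_h$ and $S'=L'\otimes S_h$. We have $U=g\inv(J)$. So $g$ induces a morphism from the sequence $U\into L'\onto S'$ to the sequence $J\into\unit\onto S$, whose third component $S'\to S$ is a monomorphism. Call the first component $b\colon U\to J$, and let $N$ be the image of
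\[
\beta=b\otimes b\colon U\otimes U\to J\otimes J.
\]
Since $g^2=0$, the object $N$ lies in~$\Delta$ and is killed by~$g$.

We claim that $\beta$ is a monomorphism on the subobject $L'^{\otimes2}\otimes\Delta_h$. By~\eqref{eq:tor2}, this restriction is the composite
\[
\Tor_2(S',S')\to\Tor_2(S',S)\to\Tor_2(S,S).
\]
The second map is a monomorphism by Lemma~\ref{lem:tor}\,(b). The ideal $I_h\subseteq J$ kills $S$ and~$S/S'$, so $\Tor_3(S',S)\to\Tor_3(S',S/S')$ is onto, by Lemma~\ref{lem:tor}\,(a) for~$h$. Hence the first map is a monomorphism too.

Let $\sigma$ be the automorphism of $U\otimes U$ which exchanges the two factors~$J_h$. As $h$ is in case~(ii), the image of $1-\sigma$ is $L'^{\otimes2}\otimes\Delta_h\neq0$. So $\beta(1-\sigma)\neq0$ by the claim. But $\sigma=\tau_{L'}\tau$ and $\beta\tau=\tau\beta=t\beta$. Therefore $(1-\tau_{L'}t)\beta=\beta(1-\sigma)\neq0$.
\end{proof}

\begin{Prop}
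\label{prop:product}
We have $fg=0$ for every non-invertible morphism $g\colon L'\to\unit$ with $L'$ invertible.
\end{Prop}

\begin{proof}
Suppose that $\chr k\neq2$ and $fg\neq0$. Proposition~\ref{prop:odd} gives $\tau_L=\tau_{L'}=\tau_{L\otimes L'}=-1$, which contradicts $\tau_{L\otimes L'}=\tau_L\tau_{L'}$.

Let now $\chr k=2$. Then every square root of~$1$ in~$R$ lies in $1+\gm$. Note that a scalar~$s$ kills~$\Delta$ if and only if $sf=0$. We apply Lemma~\ref{lem:N} three times. For the scalar $g=1-t$ its conclusion is absurd, so $(1-t)\Delta=0$. The conclusion is then impossible for every $g\in\gm$, so $\gm\Delta=0$. As $1-\tau_{L'}t\in\gm$, it is finally impossible for arbitrary $L'$ and~$g$.
\end{proof}

\begin{Prop}
\label{prop:rational}
If $\chr k=0$, then the existence of~$f$ as in Notation~\ref{not:f} implies that $\dim$ is not additive on the exact triangles of~$\cT^c$.
\end{Prop}

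\begin{proof}
We first exclude case~(ii), keeping the notation of the proof of Proposition~\ref{prop:odd}. As $\epsilon=1$ and $\End(S)$ is local, \eqref{eq:dim} gives $d=-1$ or $d=2$.

If $d=-1$, then~\eqref{eq:xi} shows that $3a$ equals the full antisymmetrizer $(1-\xi)a$. The latter is invariant under conjugation, so $(12)=(23)$ on~$W^{\otimes3}$. A partial trace gives $d\tau=1$ on $W\otimes W$. So $W\otimes W=\Lambda^2W$ is invertible, contrary to~(ii).

Let $d=2$. We show by induction that the epimorphisms $\Sym^nW\onto J^n/J^{n+1}$ are isomorphisms. Assume this up to degree $n\geq1$. The adjoint $\Sym^jW\to W^\vee\otimes\Sym^{j+1}W$ of the multiplication is a split monomorphism, because the partial trace of the symmetrizer on $j+1$ letters is $\frac{d+j}{j+1}$ times the one on $j$ letters. Applying this for $j=0,\ldots,n-2$ gives $(\unit/J^n)[J]=J^{n-1}/J^n$. Choose $P\onto J^{n-1}$ with $P$ rigid. By Lemma~\ref{lem:tor}\,(b), the map $\Tor_2(S,S\otimes P)\to\Tor_2(S,\unit/J^n)$ is onto. By~\eqref{eq:tor2} this means that
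\[
\Delta\otimes P\to J\otimes J^n\to J^{n+1}\to0
\]
is exact. Tensoring with~$S$ identifies $J^{n+1}/J^{n+2}$ with the cokernel of $\Lambda^2W\otimes\Sym^{n-1}W\to W\otimes\Sym^nW$, which is $\Sym^{n+1}W$. This completes the induction. But $\dim\Sym^nW=n+1\neq0$ while $J$ is nilpotent, a contradiction.

So we are in case~(i), where $\dim W=\tau_L=-1$ and $\dim\Delta=1$. Consider~\eqref{eq:periodic} for $Q=S$. The kernel of $S\otimes S\to\bar z\otimes S$ is isomorphic to~$S$ by Lemmas~\ref{lem:tor3} and~\ref{lem:tor}\,(a), so this map is zero by Lemma~\ref{lem:basic}\,(c). Hence the three-term complex
\[
\Sigma\inv\bar z\otimes S\to\bar x\otimes S\to\bar y\otimes S
\]
has homology $\Delta$, $W$ and~$S$. Its terms and its homology are flat $S$-modules, hence so are its cycles and boundaries. All of them are thus rigid $S$-modules, and $\dim$ is additive on short exact sequences of such. We obtain $\dim\bar y-\dim\bar x-\dim\bar z=1+1+1\neq0$ in $\End(S)$.
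\end{proof}

\section{The vanishing of two}
\label{se:two}

So far the ring $\mathbb{Z}/4$ has not been excluded. We do this by letting Temperley--Lieb algebras act on tensor powers of the cone of~$2$.

\begin{Cons}
Let $C\in\cC$ be rigid. Put $C_j=C$ for $j$ odd and $C_j=C^\vee$ for $j$ even, and let $X_n=X_n(C)=C_1\otimes\cdots\otimes C_n$. Neighbouring factors are dual, so we have evaluations $\ev_j\colon X_n\to X_{n-2}$ and coevaluations $\coev_j\colon X_{n-2}\to X_n$ for $1\leq j<n$. Let
\[
\Gamma_n=\Gamma_n(C)=\textstyle\bigcap_j\Ker(\ev_j)\subseteq X_n,
\]
with $\Gamma_{-1}=0$, $\Gamma_0=\unit$ and $\Gamma_1=C$. The inclusion $\Gamma_n\subseteq\Gamma_{n-1}\otimes C_n$ has an adjoint~$\varepsilon_n$. For $n\geq0$ it fits in an exact sequence
\begin{equation}
\label{eq:Gamma}
0\to\Gamma_{n+1}\to\Gamma_n\otimes C_{n+1}\overset{\varepsilon_n}{\longrightarrow}\Gamma_{n-1}.
\end{equation}
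\end{Cons}

\begin{Lem}
\label{lem:flat}
If $\Gamma_n(C)\neq0$ for all $n\ge0$, then every $\Gamma_n(C)$ is flat.
\end{Lem}

\begin{proof}
The hypothesis passes to~$C^\vee$, as $\Gamma_{n+1}(C)\subseteq C\otimes\Gamma_n(C^\vee)$. By~\eqref{eq:Gamma} it suffices to show that every $\varepsilon_n$ is onto. We use induction on~$n$, for $C$ and~$C^\vee$ together. Assume that $\varepsilon_m$ is onto for $m<n$, so that $\Gamma_m$ is flat for $m\leq n$. Let $\pi_0\colon\Gamma_{n-1}\onto Z$ be the cokernel of~$\varepsilon_n$.

Let $A_j$ be the quotient of $C_n\otimes C_{n-1}\otimes\cdots\otimes C_{n-j+1}$ by the images of the coevaluations in neighbouring factors, with $A_0=\unit$. We construct epimorphisms $\pi_j\colon\Gamma_{n-1-j}\onto Z\otimes A_j$ for $j\leq n$, such that $\pi_{j+1}\varepsilon_{n-1-j}$ is the composite
\[
\Gamma_{n-1-j}\otimes C_{n-j}\xrightarrow{\pi_j\otimes1}Z\otimes A_j\otimes C_{n-j}\onto Z\otimes A_{j+1}.
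\]
By~\eqref{eq:Gamma} we need this composite to vanish on~$\Gamma_{n-j}$. The restriction of $\pi_j\otimes1$ to~$\Gamma_{n-j}$ is adjoint to $\pi_j\varepsilon_{n-j}$. So it is zero for $j=0$. For $j\geq1$ it is induced by $\pi_{j-1}\otimes\coev$, which vanishes in $Z\otimes A_{j+1}$. This constructs the~$\pi_j$. As $\Gamma_{-1}=0$, we get $Z\otimes A_n=0$.

The dual of $C_n\otimes\cdots\otimes C_1$ is $X_n(C')$, where $C'$ is $C$ or~$C^\vee$. The adjoint of the inclusion $\Gamma_n(C')\into X_n(C')$ factors through a morphism $\Gamma_n(C')\otimes A_n\to\unit$. If the latter were not onto, the inclusion would be $\otimes$-nilpotent by Lemma~\ref{lem:basic}\,(b). That is impossible for a monomorphism between non-zero flat objects. So it is onto, and $Z\otimes A_n=0$ gives $Z=0$.
\end{proof}

\begin{Lem}
\label{lem:finite}
Let $L\overset{i}{\to}C\overset{q}{\to}L'$ be an exact sequence whose dual is also exact, with $C$ rigid and $L,L'$ invertible. If $i$ and~$q$ are $\otimes$-nilpotent, then $\Gamma_n(C)=0$ for $n\gg0$.
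\end{Lem}

\begin{proof}
Otherwise all $\Gamma_n$ with $n\geq 0$ are non-zero, hence flat. Write $L_j\overset{i_j}{\to}C_j\overset{q_j}{\to}L'_j$ for the given sequence if $j$ is odd and for its dual if $j$ is even. Thus $i_{j+1}=q_j^\vee$. Let $r_n\colon\Gamma_n\to\Gamma_{n-1}\otimes L'_n$ be the restriction of $1\otimes q_n$.

By flatness, the kernel of $1\otimes q_n$ on $\Gamma_{n-1}\otimes C_n$ is the image of $1\otimes i_n$. Moreover $\varepsilon_{n-1}\circ(1\otimes i_n)$ identifies with $r_{n-1}\otimes L_n$. So~\eqref{eq:Gamma} gives
\[
\Ker(r_n)=(1\otimes i_n)\big(\Ker(r_{n-1})\otimes L_n\big).
\]
By induction, $\Ker(r_n)$ is the image of $i_1\otimes\cdots\otimes i_n$. This vanishes for all $n$ beyond some~$n_0$. Hence $1\otimes q_{n_0+1}\otimes\cdots\otimes q_n$ is a monomorphism on~$\Gamma_n$ for all $n>n_0$. But it is zero for $n\gg0$, a contradiction.
\end{proof}

\begin{Rem}
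\label{rem:JW}
Let $\mathcal{O}$ be the localization of $\mathbb{Z}[\delta]$ at $(2,\delta)$, and let $\mathrm{TL}_n$ be the Temperley--Lieb algebra over~$\mathcal{O}$, with generators~$e_j$ and loop value~$\delta$. A \emph{Jones--Wenzl projector} is an idempotent $\mathrm{JW}_n\in\mathrm{TL}_n$ which is killed by all~$e_j$ and in which the identity diagram has coefficient~$1$. It is unique, and it exists if and only if all quantum binomial coefficients $\genfrac{[}{]}{0pt}{}{n}{j}$ are invertible. This is due to Webster~\cite[Thm.\,A.2]{EL}; see also~\cite[Thm.\,A]{Haz}. Modulo $(2,\delta)=(2,\delta-2)$ these are the ordinary binomial coefficients. Hence $p_r=\mathrm{JW}_{2^r-1}$ exists for every $r\geq1$.

Over $\mathbb{Q}(\delta)$ all $\mathrm{JW}_n$ exist, and closing the last strand of $\mathrm{JW}_n$ gives $\frac{[n+1]}{[n]}\mathrm{JW}_{n-1}$; see~\cite{Wen}. So closing the last $2^r$ strands of~$p_{r+1}$ gives $\theta_r\,p_r$, where $\theta_r=[2^{r+1}]/[2^r]$. Writing $\delta=v+v\inv$ we have $\theta_r=v^{2^r}+v^{-2^r}$, so
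\[
\theta_0=\delta\qquad\text{and}\qquad\theta_{r+1}=\theta_r^2-2.
\]
These polynomials also govern the lifts to characteristic zero of the higher Verlinde categories in characteristic~$2$, see~\cite{BEO}, which suggested the next proof.
\end{Rem}

\begin{Thm}
\label{thm:two}
If $\chr k=2$, then $2=0$ in~$R$.
\end{Thm}

\begin{proof}
Suppose that $2\neq0$. Let $C\in\cC$ be the image of the cone of $2\colon\unit\to\unit$ in~$\cT^c$. It is non-zero because $2$ is not invertible. The sequence $\unit\overset{i}{\to}C\overset{q}{\to}\Sigma\unit$ is exact, and so is its dual. Since $2\neq0$, neither $q$ nor~$i^\vee$ is onto, so $q$ and~$i$ are $\otimes$-nilpotent. By Lemma~\ref{lem:finite} we have $\Gamma_n(C)=0$ for $n\gg0$.

Dualizing the triangle also gives $C^\vee\cong\Sigma\inv C$. So $d=\dim C$ satisfies $d=-d$, and therefore $d\in\gm$. We obtain a homomorphism $\mathcal{O}\to R$ with $\delta\mapsto d$. It makes $\mathrm{TL}_n$ act on~$X_n(C)$ by $e_j\mapsto\coev_j\circ\ev_j$, and closing a strand corresponds to the partial trace.

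Each $\coev_j$ is a monomorphism by Lemma~\ref{lem:basic}\,(a), so the image of~$p_r$ lies in~$\Gamma_{2^r-1}$. Thus $p_r$ acts as zero for $r\gg0$, whereas $p_1$ acts as the identity of~$C$. Choose $r\geq1$ such that $p_{r+1}$ acts as zero and $p_r$ does not. By Remark~\ref{rem:JW}, the scalar $\theta_r(d)$ kills the image of~$p_r$, which is a non-zero rigid object. Hence $\theta_r(d)=0$.

On the other hand, $d$ and~$2$ lie in~$\gm$, and $\gm^2=0$ by Proposition~\ref{prop:product}. The recursion gives $\theta_r(d)=-2$ for all $r\geq1$, a contradiction.
\end{proof}

\begin{Rem}
The sign rule of Hypothesis~\ref{hyp:big} matters here. Finitely generated free $\mathbb{Z}/4$-modules carry a triangulation with $\Sigma=\mathrm{id}$, by~\cite{MSS}. The ordinary tensor product is exact in each variable, but it violates the sign rule, and the resulting ring of scalars is~$\mathbb{Z}/4$.
\end{Rem}

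\section{Examples with nilpotent scalars}
\label{se:examples}

In this section $k$ is any field of characteristic~$2$. The modules below are restrictions of Frobenius twists of the natural representation of~$\mathrm{SL}_2$. Such restrictions to unipotent subgroups are studied by Coulembier and Flake~\cite{CF}.

\begin{Cons}
Fix $n\geq0$. Let $G=G_n$ be the Frobenius kernel of the additive group with coordinate ring $k[t]/t^{2^{n+1}}$, and let $\cT=\Stab(kG)$. The group algebra is $kG=k[u_0,\ldots,u_n]/(u_0^2,\ldots,u_n^2)$, where $u_j$ is dual to~$t^{2^j}$. For $0\leq j\leq n$ let $V_j$ be the module with basis $v_0,v_1$ on which $G$ acts by
$\left(\begin{smallmatrix}1&t^{2^j}\\0&1\end{smallmatrix}\right)$. It fits in an exact triangle
\[
\unit\overset{i_j}{\longrightarrow}V_j\overset{q_j}{\longrightarrow}\unit\overset{x_j}{\longrightarrow}\Sigma\unit.
\]
Put $\partial_j=i_jq_j$. We also write $\partial_j$ for the endomorphism induced on
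\[
Y=Y_n=V_0\otimes\cdots\otimes V_{n-1}.
\]
The coaction on~$Y$ is $\prod_{j<n}(1+t^{2^j}\partial_j)$. So $u_j$ acts as~$\partial_j$ for $j<n$, and $u_n$ acts as zero. Hence $Y\cong kG/(u_n)$. In the same way $Y\otimes V_n\cong kG$. For every module~$M$ we have $\Hom_{\cT}(Y,M)=\Ker(u_n|_M)/u_nM$. In particular
\[
\End_{\cT}(Y)=\Lambda:=k[\partial_0,\ldots,\partial_{n-1}]/(\partial_0^2,\ldots,\partial_{n-1}^2).
\]

Let $\cB$ be a homological prime containing the proper Serre $\otimes$-ideal $\Ker(\hat Y\otimes-)$ of $\mmod\cT^c$. The latter contains the kernel of the coevaluation of~$\hat Y$, so $\bar Y\neq0$ in the residue field.
\end{Cons}

\begin{Lem}
\label{lem:fj}
There are scalars $f_0,\ldots,f_n\in R$ with $f_j\cdot1_{\bar Y}=\bar\partial_j\bar\partial_{j+1}\cdots\bar\partial_{n-1}$, and all of them are non-zero.
\end{Lem}

\begin{proof}
For $j<n$ we have the following instance of the obstruction of~\cite{Lan,Yal}:
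\begin{equation}
\label{eq:steenrod}
x_j\otimes1_{V_j}=x_{j+1}\otimes\partial_j.
\end{equation}
Indeed, put $s=t^{2^j}$. In $\mathrm{H}^1(G,\End_k(V_j))$ the two sides are represented by the cocycles $s\cdot1$ and~$s^2\partial_j$. Their sum $\left(\begin{smallmatrix}s&s^2\\0&s\end{smallmatrix}\right)$ is the coboundary of $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

As $\bar Y\ne0$ and $Y\otimes V_n=0$ in~$\cT$, we have $\bar V_n=0$. So $\bar x_n$ is invertible. Let $f_j=\bar x_n\inv\bar x_j$. Then $f_n=1$, and~\eqref{eq:steenrod} reads $f_j\cdot1_{\bar V_j}=f_{j+1}\bar\partial_j$. The formula follows. If $f_j=0$ for some $j<n$, then $\bar\imath_j$ is a monomorphism, $\bar q_j$ is onto and $\bar\imath_jf_{j+1}\bar q_j=0$. So $f_{j+1}=0$, and eventually $f_n=0$, which is absurd.
\end{proof}

\begin{Lem}
\label{lem:Y}
The object $Y$ is a direct summand of $E\otimes Y$. Consequently $\End_{\cC}(\bar Y)=\Lambda$, and $\hat Y\otimes M=0$ for all $M\in\cB$.
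\end{Lem}

\begin{proof}
The element $\omega=\partial_0\cdots\partial_{n-1}$ spans the socle of~$\Lambda$, and $\bar\omega=f_0\cdot1_{\bar Y}\neq0$. Let $N=E\otimes Y$ and let $\varphi\colon Y\to N$ be a module map representing $\eta\otimes Y$. As $\bar\varphi$ is a monomorphism, $\varphi\omega\neq0$ in~$\cT$. This says that the composite $Y\to N\to N/u_nN$ is non-zero on the socle of~$Y$, so it is injective. It is a map of modules over the self-injective algebra $kG/(u_n)$, over which $Y$ is free. So it splits, and hence $\varphi$ splits.

By Remark~\ref{rem:recall} and rigidity of~$Y$, we have $\Hom_{\cT}(Y,N)\cong\Hom_{\bA}(\bar Y,\bar N)$, and $\hat N\otimes-$ kills~$\cB$. Both properties pass to the summand~$Y$ of~$N$.
\end{proof}

\begin{Thm}
\label{thm:example}
The ring of scalars of $\Stab(kG_n)$ at~$\cB$ is $k\ltimes k^n$, with basis $f_0,\ldots,f_{n-1}$ and $f_n=1$.
\end{Thm}

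\begin{proof}
The action on~$\bar Y$ embeds $R$ in~$\Lambda$, and it sends the $f_j$ to distinct monomials. Any two of $f_0,\ldots,f_{n-1}$ share the factor~$\partial_{n-1}$, so their product is zero. It remains to show that the $f_j$ span~$R$. For this, let $f\in R$ and $j<n-1$. It suffices to prove that every monomial of~$f$ which contains~$\partial_j$ also contains~$\partial_{j+1}$.

Write $Y=V_j\otimes Y'$ and $f=1\otimes a+\partial_j\otimes b$, where $a$ and~$b$ are polynomials in the other variables. We must show that $\partial_{j+1}b=0$. On $\bar V_j\otimes\bar V_j\otimes\bar Y'$ the scalar~$f$ commutes with the exchange of the first two factors. Hence
\[
\bar D\otimes\bar b=0,\qquad\text{where }D=\partial_j\otimes1+1\otimes\partial_j.
\]

Let $w=v_0\otimes v_1+v_1\otimes v_0$. The corresponding map $c\colon\unit\to V_j\otimes V_j$ is the coevaluation of a self-duality, so $\bar c$ is a monomorphism. Let $H\subset V_j\otimes V_j$ be the submodule with basis $v_0\otimes v_0$, $w$ and $v_1\otimes v_1$. There is an exact sequence of modules
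\[
0\to kw\to H\overset{\pi}{\longrightarrow}V_{j+1}\to0,\qquad\pi(v_l\otimes v_l)=v_l.
\]
Its first map becomes a monomorphism in~$\cC$ because $c$ does. Therefore $\bar\pi$ is onto. On the three basis vectors one checks that $D|_H=c\,q_{j+1}\pi$. It follows that $\bar q_{j+1}\otimes\bar b=0$.

Consequently $\bar\partial_{j+1}\otimes\bar b=0$ on $\bar Y'\otimes\bar Y'$. The composite of two endomorphisms of a rigid object is a partial trace of their tensor product followed by~$\tau$. So $\bar\partial_{j+1}\bar b=0$, and $\partial_{j+1}b=0$ in~$\Lambda$ by Lemma~\ref{lem:Y}.
\end{proof}

\begin{Cor}
\label{cor:countable}
The ring $k\ltimes V$, with $V$ of countably infinite dimension, is the ring of scalars of a homological residue field.
\end{Cor}

\begin{proof}
Let $\cC_n$ be the category~$\cC$ of Theorem~\ref{thm:example}, and let $\cK_n$ be the bounded derived category of finite-dimensional $kG_n$-modules. The stable category is the quotient of~$\cK_n$ by the perfect complexes. So $\cC_n=(\mmod\cK_n)/\cB_n$ for a maximal Serre $\otimes$-ideal~$\cB_n$, by~\cite[Prop.\,2.9]{Bal}. Inflation along the Frobenius $G_{n+1}\to G_n$ is a tt-functor $\Phi\colon\cK_n\to\cK_{n+1}$ with $\Phi(V_j)=V_{j+1}$.

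We claim that $\Phi$ sends $\cB_n$ into~$\cB_{n+1}$. An object of~$\cB_n$ is the image of~$\hat u$ for a morphism $u$ of~$\cK_n$ which vanishes in~$\cC_n$. By Lemma~\ref{lem:Y}, the morphism $Y_n\otimes u$ factors through a perfect complex. Now $\Phi(kG_n)\cong\Phi(Y_n)\otimes V_{n+1}$ vanishes in~$\cC_{n+1}$. Hence so does $\Phi(Y_n)\otimes\Phi(u)$. But $\Phi(Y_n)$ is a tensor factor of~$Y_{n+1}$, so it is non-zero in~$\cC_{n+1}$. Thus $\Phi(u)$ vanishes in~$\cC_{n+1}$, as claimed.

We obtain exact $k$-linear tensor functors $\cC_n\to\cC_{n+1}$. They are faithful, since their kernels are proper Serre $\otimes$-ideals. Let $\cT$ be the homotopy category of the Ind-completion of the colimit of the~$\cK_n$, taken as symmetric monoidal stable $\infty$-categories. It is a big tt-category with $\cT^c=\varinjlim\cK_n$. Hence $\varinjlim\cC_n$ is the quotient of $\mmod\cT^c=\varinjlim\mmod\cK_n$ by the union of the~$\cB_n$. This quotient is non-zero and has no non-trivial Serre $\otimes$-ideal, so that union is a homological prime. Its ring of scalars is the increasing union of the rings $k\ltimes k^n$.
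\end{proof}

\end{document}
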